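\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\beg}{\mathsf{beg}}
\newcommand{\wh}{\widehat}

\title{Negative dependence of Busemann functions\\ for weights with increasing failure rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In exponential last-passage percolation (LPP), a Busemann function is a random walk along every down-right path. For other weights its law is unknown, and negative dependence has been proposed as a substitute for independence. This paper proves an exact negative dependence inequality for every weight law with increasing failure rate, a class that contains all log-concave densities on $[0,\infty)$. The inequality implies that the Busemann function is dominated, in the convex order and in a stronger supermodular order, by a random walk with independent exponential steps of the same means. Exponential weights give equality. The same comparison holds for point-to-hyperplane passage times in every dimension, uniformly in the distance. Applications include diffusive concentration, the exponent inequality $\chi\le\xi/2$, and an explicit bound on the shape function. The proof is a coupling built from Poisson processes of intervals, and it uses neither a Burke property nor planarity.
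\end{abstract}

\tableofcontents

\section{Introduction}

At distance $n$, passage times in a directed growth model are expected to fluctuate on a scale $n^\chi$, and geodesics to wander on a scale $n^\xi$. In the plane, the Kardar--Parisi--Zhang values $\chi=1/3$ and $\xi=2/3$ come from two relations. The first, $\chi=2\xi-1$, reflects curvature of the limit shape. The second, $\xi=2\chi$, reflects that Busemann functions fluctuate like random walks. In exactly solvable models the second relation is available because Busemann increments are independent \cite{CG,BCS}.

For other weights there is no formula for the law of these increments. Newman, Alexander and others proposed that they should be negatively correlated, which would be enough for $\xi\ge2\chi$; see \cite[Question 1 and Appendix B]{AK}. Alevy and Krishnan \cite{AK} verified this for one pair of adjacent increments and certain weight laws. Bates and Shen \cite{BS} proved negative association across different directions in the exponential model. They deduced that a sum of increments has a smaller moment generating function than a sum of independent exponential variables, and they expected some form of their result to survive without solvability.

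This paper proves such a form, for one direction at a time, for all weights with increasing failure rate (Theorems~\ref{thm:main} and~\ref{thm:walk}). The comparison object is the same as in the solvable case, namely a walk with independent exponential steps, and no constant is lost.

The idea is to attach the randomness to time rather than to lattice vertices. Regard each lattice line as a server. A service time with increasing failure rate can be generated by a Poisson process of intervals: the service ends as soon as it has covered one whole interval. This rule is monotone, it does not depend on which customer is being served, and it is symmetric under time reversal. Running it backward from a deadline selects one critical path. We show that the schedule in which this path is exactly on time has the law of the LPP field recentered at its endpoint. Monotonicity then compares this schedule with the ordinary ones, and the inequality follows.

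\subsection{The corner growth model and Busemann functions}

Let $d\ge2$, and let $(\omega_v)_{v\in\Z^d}$ be i.i.d.\ non-negative, non-constant weights with law $F$, mean $m$ and variance $\sigma^2$. For $u\le v$ coordinate-wise, let $G_{u,v}$ be the largest total weight of a path from $u$ to $v$ with steps in $\{e_1,\dots,e_d\}$, both endpoints included.

The law $F$ has \emph{increasing failure rate} (IFR) if
\[
R(w)=-\log\P(\omega_0>w)
\]
is convex as a map from $\R$ to $[0,\infty]$. Every log-concave density on $[0,\infty)$ has this property \cite{BP}. Examples are the uniform laws, truncated Gaussians, and the gamma and Weibull laws with shape at least one. IFR laws have a finite exponential moment.

We work in two settings.

\medskip\noindent\textbf{Setting A: Busemann functions in the plane.}
Let $d=2$. We use three known facts, valid whenever the weights have a finite fifth moment.
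\begin{enumerate}
\item[(F1)] \cite{Ma} There is a continuous, concave, symmetric, $1$-homogeneous function $g$ on $[0,\infty)^2$ such that almost surely $G_{0,z}-g(z)=o(|z|)$ as $|z|\to\infty$ in $\Z_{\ge0}^2$. Moreover $g(1,s)=m+2\sigma\sqrt s+o(\sqrt s)$ as $s\downarrow0$.
\item[(F2)] \cite[Theorem 2.1]{JRS} The function $g$ is differentiable on $(0,\infty)^2$.
\item[(F3)] \cite[Theorem 3.1]{GRS}, whose differentiability hypothesis holds by (F2). Fix $\zeta\in(0,\infty)^2$, and let $\mathcal C_\zeta$ be the cone of points where $\nabla g=\nabla g(\zeta)$. Almost surely, for all $x,y$ and every sequence $z_n\to\infty$ whose directions accumulate only in $\mathcal C_\zeta$, the limit
\[
B_{x,y}=\lim_{n\to\infty}(G_{x,z_n}-G_{y,z_n})
\]
exists and does not depend on the sequence. Also $\E B_{x,x+e_i}=\partial_ig(\zeta)$.
\end{enumerate}
In this setting, put $\rho_i=\partial_ig(\zeta)$, $V=\Z^2$ and $\mathcal I=\{1,2\}$.

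\medskip\noindent\textbf{Setting B: passage to a hyperplane in any dimension.}
For $\rho\in(0,\infty)^{d-1}$ write $\rho\cdot z=\sum_{i<d}\rho_iz_i$, and define
\begin{equation}\label{eq:H}
H_n(x)=\sup\{G_{x,z}-\rho\cdot z:\ z\ge x,\ z_d=n\},\qquad x_d\le n .
\end{equation}
We assume that $\E H_n(0)<\infty$ for every $n\ge0$. When $d=2$ this holds for all $\rho_1>m$. Indeed, there are at most $(k+1)^n$ paths from $0$ to $(k,n)$, and $\E e^{\alpha(\omega_0-\rho_1)}<1$ for small $\alpha>0$, so $\E e^{\alpha H_n(0)}<\infty$. In any dimension, a similar union bound shows that it holds at least when all $\rho_i$ are large. Fix $n$, and put
\[
B_{x,y}=H_n(x)-H_n(y),\qquad V=\{x:x_d\le n\},\qquad \mathcal I=\{1,\dots,d-1\}.
\]
Here $\E B_{x,x+e_i}=\rho_i$ for $i\in\mathcal I$, because $H_n(x+e_i)$ has the law of $H_n(x)-\rho_i$.

\medskip
In both settings $B_{x,y}+B_{y,z}=B_{x,z}$, and for $i\in\mathcal I$ the increment $B_{x,x+e_i}$ is non-negative with mean $\rho_i$.

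\subsection{Main results}

Unless stated otherwise, $F$ is IFR and we are in either setting. For a vector $\mathbf b$ and a number $s$, the notation $\mathbf b+s$ means that $s$ is added to every coordinate.

\begin{theorem}[Negative dependence]\label{thm:main}
Let $i\in\mathcal I$ and $x,y_1,\dots,y_k\in V$. Put $I=B_{x,x+e_i}$ and $\mathbf B=(B_{y_1,x},\dots,B_{y_k,x})$. For every bounded continuous $\Phi\colon\R^k\to\R$ that is non-decreasing in each coordinate,
\begin{equation}\label{eq:main}
\E\,\Phi(\mathbf B)\ \le\ \frac1{\rho_i}\,\E\int_0^{I}\Phi(\mathbf B+s)\,ds\ \le\ \E\,\Phi(\mathbf B+I).
\end{equation}
\end{theorem}

\begin{remark}[Interpretation]
If $1/\rho_i$ were replaced by $1/I$ inside the expectation, \eqref{eq:main} would hold pointwise. The theorem says that it remains true after the law is biased by the size of $I$. Thus a large increment cannot be accompanied by large sums of the preceding increments to any greater extent than a memoryless increment would allow. The second inequality is an equality when $I$ is exponential and independent of $\mathbf B$.
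\end{remark}

The next theorem turns this into a comparison with independent increments. Let $x_0,\dots,x_\ell$ be any path in $V$ with steps in $\{\pm e_i:i\in\mathcal I\}$. Put
\[
Z_k=B_{x_0,x_k},\qquad \mu_k=\E B_{x_{k-1},x_k},\qquad \wh Z_k=\sum_{j=1}^k\mu_jE_j ,
\]
where $E_1,E_2,\dots$ are $\operatorname{Exp}(1)$ variables, independent of each other and of the weights. Note that $\mu_k=\pm\rho_i$ when the $k$th step is $\pm e_i$.

Call $\Psi\colon\R^{\ell+1}\to\R$ a \emph{spread function} if it is Lipschitz, satisfies $\Psi(\mathbf z+s)=\Psi(\mathbf z)$ for all $s\in\R$, and is submodular. Submodular means that increments in one coordinate are non-increasing functions of every other coordinate. Two examples are
\begin{equation}\label{eq:examples}
\varphi(z_\ell-z_0)\qquad\text{and}\qquad \varphi\Big(\max_{0\le k\le\ell}(z_k-z_0-c_k)\Big),
\end{equation}
where $\varphi$ is convex and Lipschitz, and in the second example also non-decreasing. If $\Psi(\mathbf z)$ is a spread function, then so is $\Psi(-\mathbf z)$.

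\begin{theorem}[Domination by independent increments]\label{thm:walk}
For every spread function $\Psi$, the sequence
\[
a_k=\E\,\Psi\big(Z_0,\dots,Z_k,\ Z_k+\wh Z_{k+1}-\wh Z_k,\ \dots,\ Z_k+\wh Z_\ell-\wh Z_k\big),\qquad 0\le k\le\ell,
\]
is non-increasing. In particular,
\begin{equation}\label{eq:walk}
\E\,\Psi(Z_0,\dots,Z_\ell)\le\E\,\Psi(\wh Z_0,\dots,\wh Z_\ell).
\end{equation}
\end{theorem}

\begin{remark}[Sharpness]
For exponential weights in Setting A, increments along a down-right path are independent and exponential \cite{BCS}. So \eqref{eq:walk} is an equality in that case. If the weights are bounded below by $a>0$, one can apply the theorem to $\omega-a$ and obtain a walk with smaller variance.
\end{remark}

The first two corollaries are the counterparts, for IFR weights and a single direction, of the moment generating function bound and the concentration bound in \cite{BS}.

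\begin{corollary}[Domination of the MGF by products]\label{cor:mgf}
For every convex $\varphi\colon\R\to\R$ we have $\E\varphi(Z_\ell)\le\E\varphi(\wh Z_\ell)$. In particular, if $\alpha\mu_k<1$ for all $k$, then
\[
\E e^{\alpha Z_\ell}\le\prod_{k=1}^\ell\frac1{1-\alpha\mu_k}.
\]
Moreover $\Var(Z_k)\le\Var(Z_{k-1})+\mu_k^2$ for $1\le k\le\ell$.
\end{corollary}

\begin{corollary}[Concentration of sums]\label{cor:conc}
Let $\bar\rho=\max_k|\mu_k|$. For every $t\ge0$,
\[
\P\Big(\max_{k\le\ell}|Z_k-\E Z_k|\ge t\Big)\le8\exp\Big(-\frac14\min\Big\{\frac{t^2}{\bar\rho^2\ell},\frac t{\bar\rho}\Big\}\Big).
\]
\end{corollary}

In Setting B these bounds do not depend on $n$. They therefore pass to every subsequential limit as $n\to\infty$, also when $d\ge3$. They also give a finite-size form of the inequality $\chi\le\xi/2$. For $\Gamma\subset\Z^d$, let $H_n^\Gamma(x)$ be defined as in \eqref{eq:H}, using only paths contained in $\Gamma$.

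\begin{corollary}[Fluctuations are at most the square root of the wandering]\label{cor:kpz}
In Setting B, let $n\ge0$ and let $w\ge1$ be an integer. Let $\Gamma$ be a set disjoint from $\Gamma+we_1$, and put $p=\P(H_n^\Gamma(0)\ne H_n(0))$. If $H'$ is an independent copy of $H_n(0)$, then for every $t\ge0$,
\[
\P\big(|H_n(0)-H'|\ge t\big)\le4p+8\exp\Big(-\frac14\min\Big\{\frac{t^2}{\rho_1^2w},\frac t{\rho_1}\Big\}\Big).
\]
\end{corollary}

A typical choice is a tube $\Gamma=\{z:|z_1-a(z_d)|<w/2\}$. If the geodesic stays in such a tube with high probability, the passage time fluctuates by at most order $\sqrt w$.

Because no constant is lost in \eqref{eq:walk}, it also gives information at the level of the law of large numbers.

\begin{corollary}[Bound on the shape function]\label{cor:shape}
For $d=2$ and all $x,y\ge0$,
\[
g(x,y)\le m(x+y)+\sqrt{2(m^2+\sigma^2)\,xy}.
\]
\end{corollary}

This is an equality for exponential weights. Since $\sigma\le m$ for IFR laws, it improves the bound $m(x+y)+2m\sqrt{xy}$, which comes from comparing the weights with exponential ones in the convex order.

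Finally, some aging condition on the weights is necessary.

\begin{proposition}[Necessity of an aging condition]\label{prop:nbue}
In Setting A, drop the IFR assumption and suppose only that the weights have a finite fifth moment. If \eqref{eq:main} holds for every direction $\zeta$, then $F$ is new better than used in expectation:
\[
\int_t^\infty\P(\omega_0>s)\,ds\le m\,\P(\omega_0>t)\qquad\text{for all }t\ge0 .
\]
\end{proposition}

\begin{remark}[What is not proved]
The results concern one direction at a time, whereas \cite{BS} allows each increment its own direction. They do not show that every pair of increments is negatively correlated. They do not cover lattice-valued weights such as Bernoulli. We prove no lower bound on fluctuations and no curvature of $g$, so the values $\chi=1/3$ and $\xi=2/3$ are not claimed.
\end{remark}

\subsection{Related literature}

The closest earlier results are \cite{AK} and \cite{BS}, described above. The variance identities of \cite{CG,BCS} relate passage time fluctuations to the wandering of geodesics in solvable models, and Corollary~\ref{cor:kpz} is a one-sided substitute for them. For the solvable O'Connell--Yor polymer, Rassoul-Agha, Shen, Zhang and Zheng \cite{RSZZ} recently connected correlations, coalescence and a Stein identity for the Busemann process.

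For general weights, Busemann functions were constructed in \cite{GRS} from the queueing fixed points of Mairesse and Prabhakar \cite{MP}. The differentiability hypothesis of \cite{GRS} was verified in \cite{JRS}, which adapts an argument of \cite{OA}. Those papers give no rate for the fluctuations of Busemann functions. For passage times, a logarithmic improvement over the linear variance bound is in \cite{Gr}, and polynomial improvements for rotationally invariant first-passage percolation are in \cite{BSS,AB}. We are not aware of a published comparison like \eqref{eq:walk} for any non-solvable i.i.d.\ weight law.

Several ingredients are classical. Generating service times from a Poisson process through their failure rate is a standard coupling device in queueing \cite{Wh}; the interval construction below is a time-symmetric form of it. Stochastic orders and aging classes are treated in \cite{BP,MS}. The usual convex comparison applies to passage times, which are convex in the weights, but not to their differences. Passing from \eqref{eq:main} to \eqref{eq:walk} is in the spirit of the monotone size-bias couplings of the Stein--Chen method \cite{BHJ}. The new step is the coupling in Proposition~\ref{prop:coupling}.

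\subsection{Organization of the paper}

Section~\ref{sec:prelim} constructs LPP from Poisson processes of intervals. Section~\ref{sec:bdry} proves the coupling and a version of \eqref{eq:main} in a finite box. Section~\ref{sec:proofs} deduces the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{LPP with boundary as a network of queues}

Throughout Sections~\ref{sec:prelim} and~\ref{sec:bdry}, $\Lambda\subset\Z^d$ is a finite box, and $b\colon\Lambda\to[-\infty,\infty)$ is a deterministic function that is finite at the minimal corner of $\Lambda$. Define
\[
L(u)=\max_{u'\in\Lambda,\ u'\le u}\{b(u')+G_{u',u}\},\qquad u\in\Lambda .
\]
Equivalently,
\begin{equation}\label{eq:rec}
L(u)=\omega_u+\max\big\{b(u),\,L(u-e_1),\dots,L(u-e_d)\big\},
\end{equation}
where, here and in similar formulas, vertices outside $\Lambda$ are omitted.

Write $u=(u_1,\bar u)$ with $\bar u\in\Z^{d-1}$, and think of $u$ as customer $u_1$ at \emph{station} $\bar u$. The maximum in \eqref{eq:rec} is the time when the service starts, and $L(u)$ is the time when it ends.

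\subsection{Poisson intervals}

Call an IFR law \emph{regular} if $R$ is Lipschitz and vanishes on $(-\infty,c]$ for some $c>0$.

\begin{lemma}[Approximation by regular laws]\label{lem:approx}
If $\omega$ has an IFR law, then on a suitable probability space there are variables $\omega^{(k)}$ with regular IFR laws such that $\omega^{(k)}\to\omega$ almost surely and in $L^1$.
\end{lemma}

\begin{proof}
Let $R_k(w)=\inf_{a\ge0}\{R(w-a-1/k)+ka\}$. This function is convex, non-decreasing and $k$-Lipschitz, it vanishes on $(-\infty,1/k]$, and it tends to infinity. With $E\sim\operatorname{Exp}(1)$, realize
\[
\omega=\sup\{w:R(w)<E\},\qquad \omega^{(k)}=\sup\{w:R_k(w)<E\}.
\]
Since $R_k\le R$, we have $\omega^{(k)}\ge\omega$. If $w>\omega+(1+E)/k$, then for each $a\ge0$ either $ka\ge E$ or $w-a-1/k>\omega$. Hence $R_k(w)\ge E$, and so $\omega^{(k)}\le\omega+(1+E)/k$.
\end{proof}

For the rest of this section, $F$ is regular. The right derivative $h$ of $R$ is non-decreasing and bounded. So there is a finite measure $\pi$ on $[c,\infty)$ with $\pi([0,w])=h(w)$. The density of $F$ is
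\[
f(w)=h(w)e^{-R(w)}.
\]

Give each station $y$ an independent Poisson process $\mathcal P_y$ on $\R\times[c,\infty)$ with intensity $da\otimes\pi(d\ell)$. We identify a point $(a,\ell)$ with the closed interval $[a,a+\ell]$. All these intervals have positive length. The number of them contained in a given window of length $w$ is Poisson with mean
\begin{equation}\label{eq:mean}
\int(w-\ell)^+\,\pi(d\ell)=\int_0^wh(s)\,ds=R(w).
\end{equation}
Define
\begin{align*}
\fin_y(s)&=\min\{t:\ [s,t]\text{ contains an interval of }\mathcal P_y\},\\
\beg_y(t)&=\max\{s:\ [s,t]\text{ contains an interval of }\mathcal P_y\}.
\end{align*}
Almost surely these are finite and attained for all $s$ and $t$. Both maps are non-decreasing, and
\begin{equation}\label{eq:dual}
\fin_y(s)\le t\iff s\le\beg_y(t).
\end{equation}
By \eqref{eq:mean}, $\fin_y(s)-s$ has law $F$ for each fixed $s$.

\subsection{Schedules}

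Fix $\tau\in\R$, a set $D\subset\Lambda$ of \emph{pinned} vertices, and deterministic times $(t_u)_{u\in D}$. Define start times $A$ and end times $S$ recursively on $\Lambda$ by
\begin{equation}\label{eq:sched}
A(u)=\max\big\{b(u)+\tau,\,S(u-e_1),\dots,S(u-e_d)\big\},\qquad
S(u)=\begin{cases}\fin_{\bar u}(A(u))&u\notin D,\\ \max\{t_u,A(u)\}&u\in D.\end{cases}
\end{equation}
We call $S$ a \emph{schedule}. When $D=\varnothing$ we write $T^\tau$ for $S$.

\begin{lemma}[Service times are i.i.d.]\label{lem:iid}
The variables $S(u)-A(u)$, $u\in\Lambda\setminus D$, are i.i.d.\ with law $F$. In particular, for each $\tau$, the field $T^\tau$ has the law of $L+\tau$.
\end{lemma}

\begin{proof}
List the stations in an order compatible with the coordinate-wise order. Fix a station $y$ and condition on the Poisson processes of all earlier stations. This determines $S(u-e_i)$ for every $u$ at station $y$ and every $i\ge2$.

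Let $\mathcal F_t$ be generated by the intervals of $\mathcal P_y$ with right endpoint at most $t$. Along station $y$ we have $A(u)\le S(u)\le A(u+e_1)$, and by induction all these times are stopping times for $(\mathcal F_t)$. An interval contained in $[A(u),\infty)$ has right endpoint strictly larger than $A(u)$. So by the strong Markov property of the Poisson process, for $u\notin D$ the variable $\fin_y(A(u))-A(u)$ has law $F$ and is independent of $\mathcal F_{A(u)}$. That $\sigma$-algebra contains the earlier service times at station $y$. This proves the first claim, and the second follows by comparing \eqref{eq:sched} with \eqref{eq:rec}.
\end{proof}

\subsection{Monotonicity of the schedules}

All customers at a station use the same map $\fin_y$. This lets us compare a delay of the boundary with a shift of the customers.

\begin{lemma}[Delay versus shift]\label{lem:shift}
Let $\rho>0$, and suppose that
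\begin{equation}\label{eq:b}
b(u)+\rho\le b(u+e_1)\qquad\text{whenever }u,u+e_1\in\Lambda .
\end{equation}
Then $T^{\tau+\rho}(u)\le T^\tau(u+e_1)$ for all $\tau\in\R$ and all such $u$.
\end{lemma}

\begin{proof}
Use induction on $u$. If $u-e_i\in\Lambda$, then $u+e_1-e_i\in\Lambda$, because $\Lambda$ is a box. By \eqref{eq:b} and the induction hypothesis, the start time of $u$ in $T^{\tau+\rho}$ is at most the start time of $u+e_1$ in $T^\tau$. The two vertices belong to the same station, and $\fin_{\bar u}$ is non-decreasing.
\end{proof}

\section{Results for LPP with boundary}\label{sec:bdry}

The goal of this section is the following finite version of Theorem~\ref{thm:main}.

\begin{proposition}[Negative dependence in LPP with boundary]\label{prop:finite}
Let $F$ be IFR, and assume \eqref{eq:b}. Let $v^-$ and $v^+=v^-+e_1$ belong to $\Lambda$, and let $\Phi\colon\R^\Lambda\to[0,\infty)$ be bounded and continuous. Then
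\begin{align}
\rho\,\E\,\Phi\big(L-L(v^+)\big)&\le\E\int_{L(v^-)}^{L(v^+)}\Phi(L-t)\,dt\qquad\text{if $\Phi$ is non-decreasing,}\label{eq:fin1}\\
\rho\,\E\,\Phi\big(L-L(v^-)\big)&\le\E\int_{L(v^-)}^{L(v^+)}\Phi(L-t)\,dt\qquad\text{if $\Phi$ is non-increasing.}\label{eq:fin2}
\end{align}
\end{proposition}

It rests on a coupling that places the recentered LPP field inside the monotone family $(T^\tau)_{\tau\in\R}$.

\begin{proposition}[Coupling]\label{prop:coupling}
Let $F$ be regular and let $v\in\Lambda$. There are a random time $\tau^*$ and a random field $S\in\R^\Lambda$, both functions of the Poisson processes, such that:
\begin{enumerate}
\item[(i)] $S$ has the law of $L-L(v)$, and in particular $S(v)=0$;
\item[(ii)] almost surely, $T^\tau\le S$ on $\Lambda$ for all $\tau\le\tau^*$;
\item[(iii)] almost surely, $T^\tau\ge S$ on $\Lambda$ and $T^\tau(v)>0$ for all $\tau>\tau^*$.
\end{enumerate}
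\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Suppose first that $F$ is regular. Apply Proposition~\ref{prop:coupling} with $v=v^+$, and let $\tau\in(\tau^*,\tau^*+\rho]$. By (iii), $T^\tau\ge S$ and $T^\tau(v^+)>0$. By Lemma~\ref{lem:shift} and (ii),
\[
T^\tau(v^-)\le T^{\tau-\rho}(v^+)\le S(v^+)=0 .
\]
Hence, if $\Phi\ge0$ is non-decreasing,
\begin{equation}\label{eq:path}
\rho\,\Phi(S)\le\int_\R\Phi(T^\tau)\,\one\{T^\tau(v^-)\le0<T^\tau(v^+)\}\,d\tau .
\end{equation}
Take expectations, using (i) on the left and Lemma~\ref{lem:iid} for each fixed $\tau$ on the right. The substitution $t=-\tau$ gives \eqref{eq:fin1}.

Next apply Proposition~\ref{prop:coupling} with $v=v^-$, and let $\tau\in(\tau^*-\rho,\tau^*]$. By (ii), $T^\tau\le S$ and $T^\tau(v^-)\le0$. By Lemma~\ref{lem:shift} and (iii), $T^\tau(v^+)\ge T^{\tau+\rho}(v^-)>0$. So \eqref{eq:path} holds for non-increasing $\Phi\ge0$, and \eqref{eq:fin2} follows.

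For general IFR weights, apply Lemma~\ref{lem:approx} at each vertex. The corresponding fields converge to $L$ almost surely and in $L^1$. The integral in \eqref{eq:fin1} and \eqref{eq:fin2} is a continuous function of $L$, bounded by $\|\Phi\|_\infty(L(v^+)-L(v^-))$. So both inequalities pass to the limit.
\end{proof}

We turn to the coupling. From now on $F$ is regular and $v\in\Lambda$ is fixed. A \emph{path} means a directed path $\gamma=(\gamma_1,\dots,\gamma_r)$ in $\Lambda$ with $\gamma_r=v$ and $b(\gamma_1)>-\infty$. There are finitely many paths.

Given a path $\gamma$ and times $\mathbf s=(s_0<s_1<\dots<s_r=0)$, let $S^{\gamma,\mathbf s}$ be the schedule \eqref{eq:sched} with
\[
D=\{\gamma_1,\dots,\gamma_r\},\qquad t_{\gamma_j}=s_j,\qquad \tau=s_0-b(\gamma_1).
\]
Call $(\gamma,\mathbf s)$ \emph{feasible} if the start times of this schedule satisfy
\[
A(\gamma_j)\le s_{j-1}\qquad\text{for }1\le j\le r .
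\]
In that case $A(\gamma_j)=s_{j-1}$ and $S^{\gamma,\mathbf s}(\gamma_j)=s_j$ for every $j$. Informally, we reserve the window $W_j=[s_{j-1},s_j]$ for the vertex $\gamma_j$, and feasibility says that no other service delays the path.

For measurable $\Theta\colon\R^\Lambda\to[0,\infty)$, define
\begin{equation}\label{eq:M}
M(\Theta)=\sum_\gamma\int_{s_0<\dots<s_{r-1}<0}\ \prod_{j=1}^rf(s_j-s_{j-1})\ \E\big[\Theta(S^{\gamma,\mathbf s})\,\one\{(\gamma,\mathbf s)\text{ is feasible}\}\big]\,ds_0\cdots ds_{r-1}.
\end{equation}
We evaluate $M(\Theta)$ in two ways. The first is a decomposition according to the geodesic.

\begin{lemma}[Forward decomposition]\label{lem:fwd}
$M(\Theta)=\E\,\Theta(L-L(v))$.
\end{lemma}

For the second, give each path $\gamma$ the random times $\mathbf s^\gamma$ defined backward by
\begin{equation}\label{eq:back}
s_r=0,\qquad s_{j-1}=\beg_{\bar\gamma_j}(s_j),\quad j=r,\dots,1 .
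\end{equation}
Call $\gamma$ \emph{critical} if $(\gamma,\mathbf s^\gamma)$ is feasible.

\begin{lemma}[Backward decomposition]\label{lem:bwd}
Almost surely there is at least one critical path, and
\[
M(\Theta)=\E\sum_{\gamma\textup{ critical}}\Theta(S^{\gamma,\mathbf s^\gamma}).
\]
\end{lemma}

The lemmas are proved in the next two subsections.

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Taking $\Theta=1$ in both lemmas shows that the expected number of critical paths is one. So almost surely there is exactly one. Call it $\gamma$, write $\mathbf s=\mathbf s^\gamma$, and put
\[
S=S^{\gamma,\mathbf s},\qquad \tau^*=s_0-b(\gamma_1).
\]
The two lemmas now give (i). Let $A$ and $A^\tau$ denote the start times of $S$ and $T^\tau$. We prove (ii) and (iii) by induction over the vertices of $\Lambda$.

Let $\tau\le\tau^*$. If $T^\tau\le S$ at the predecessors of $u$, then $A^\tau(u)\le A(u)$. For $u\notin\gamma$ this gives $T^\tau(u)\le S(u)$, because $\fin_{\bar u}$ is non-decreasing. For $u=\gamma_j$ we have
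\[
A^\tau(u)\le A(u)=s_{j-1}=\beg_{\bar u}(s_j),
\]
so $T^\tau(u)\le s_j=S(u)$ by \eqref{eq:dual}.

Let $\tau>\tau^*$. We show that $T^\tau\ge S$, with strict inequality on $\gamma$. If this holds at the predecessors of $u$, then $A^\tau(u)\ge A(u)$, which settles the case $u\notin\gamma$. For $u=\gamma_j$ we have $A^\tau(u)>s_{j-1}$. Indeed, $b(\gamma_1)+\tau>s_0$ if $j=1$, and $T^\tau(\gamma_{j-1})>s_{j-1}$ if $j>1$. Since $s_{j-1}=\beg_{\bar u}(s_j)$, \eqref{eq:dual} gives $T^\tau(u)>s_j$. Taking $j=r$ gives $T^\tau(v)>0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fwd}}

Fix a path $\gamma$ and times $\mathbf s$. Let $\widetilde S^{\gamma,\mathbf s}$ be defined like $S^{\gamma,\mathbf s}$, but with $\fin_{\bar u}(A(u))$ replaced by $A(u)+\omega_u$ for $u\notin\gamma$. Define feasibility for this schedule in the same way. By Lemma~\ref{lem:iid}, the expectation in \eqref{eq:M} is unchanged if we use $\widetilde S^{\gamma,\mathbf s}$ instead of $S^{\gamma,\mathbf s}$.

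The new schedule does not involve the weights on $\gamma$. Let those weights determine the times:
\[
s_j=-\sum_{k>j}\omega_{\gamma_k},\qquad 0\le j\le r .
\]
Then $(s_0,\dots,s_{r-1})$ has density $\prod_jf(s_j-s_{j-1})$ and is independent of the weights off $\gamma$. Hence
\begin{equation}\label{eq:M2}
M(\Theta)=\sum_\gamma\E\big[\Theta(\widetilde S^{\gamma,\mathbf s})\,\one\{(\gamma,\mathbf s)\text{ is feasible for }\widetilde S^{\gamma,\mathbf s}\}\big].
\end{equation}

Call $\gamma$ a geodesic if $b(\gamma_1)+\sum_j\omega_{\gamma_j}=L(v)$. Equivalently, $\tau=s_0-b(\gamma_1)$ equals $-L(v)$. We claim that the event in \eqref{eq:M2} occurs exactly when $\gamma$ is a geodesic, and that $\widetilde S^{\gamma,\mathbf s}=L-L(v)$ on this event.

If $(\gamma,\mathbf s)$ is feasible, then $\widetilde S^{\gamma,\mathbf s}(u)=A(u)+\omega_u$ at every vertex, including those of $\gamma$. By \eqref{eq:rec}, $\widetilde S^{\gamma,\mathbf s}=L+\tau$. Evaluating at $v$ gives $\tau=-L(v)$.

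Conversely, let $\gamma$ be a geodesic. Its initial segments are optimal too, so $L(\gamma_j)+\tau=s_j$ for each $j\ge1$. By \eqref{eq:rec}, the start time of $\gamma_j$ in the field $L+\tau$ is $s_j-\omega_{\gamma_j}=s_{j-1}$. So $L+\tau$ satisfies the recursion that defines $\widetilde S^{\gamma,\mathbf s}$, and $(\gamma,\mathbf s)$ is feasible.

This proves the claim. The weights have a density, so almost surely there is exactly one geodesic. Therefore \eqref{eq:M2} equals $\E\,\Theta(L-L(v))$. \qed

\subsection{Proof of Lemma~\ref{lem:bwd}}

\emph{Step 1: a critical path exists.}
For $u\in\Lambda$ with $u\le v$, define a deadline $\theta(u)$ and a latest start time $\lambda(u)$ by the backward recursion
\[
\theta(v)=0,\qquad \lambda(u)=\beg_{\bar u}(\theta(u)),\qquad \theta(u)=\min\{\lambda(u+e_i):u+e_i\le v\}\quad(u\ne v).
\]
Let $\gamma_1$ minimize $\lambda(u)-b(u)$ over $u\le v$, and let $\tau$ be the minimum value. Continue the path by choosing $\gamma_{j+1}$ among the vertices $\gamma_j+e_i\le v$ so that $\lambda(\gamma_{j+1})=\theta(\gamma_j)$, until it reaches $v$. The times \eqref{eq:back} of this path satisfy $s_j=\theta(\gamma_j)$ and $s_{j-1}=\lambda(\gamma_j)$. Also $s_0-b(\gamma_1)=\tau$.

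We show by induction that the schedule $S=S^{\gamma,\mathbf s^\gamma}$ satisfies $A(u)\le\lambda(u)$ and $S(u)\le\theta(u)$ for all $u\le v$. We have $b(u)+\tau\le\lambda(u)$ by the choice of $\tau$, and $S(u-e_i)\le\theta(u-e_i)\le\lambda(u)$ by the induction hypothesis. So $A(u)\le\lambda(u)$. If $u\notin\gamma$, then $S(u)\le\theta(u)$ by \eqref{eq:dual}. If $u=\gamma_j$, then $A(u)\le s_{j-1}$ and $S(u)=s_j=\theta(u)$. In particular, $\gamma$ is critical.

\medskip\emph{Step 2: feasibility ignores the reserved windows.}
Fix a path $\gamma$ and deterministic times $\mathbf s$. Call an interval \emph{reserved} if, for some $j$, it belongs to station $\bar\gamma_j$ and is contained in $W_j=[s_{j-1},s_j]$. We claim that
\begin{equation}\label{eq:X}
X=\Theta(S^{\gamma,\mathbf s})\,\one\{(\gamma,\mathbf s)\text{ is feasible}\}
\end{equation}
depends only on the intervals that are not reserved.

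Take two configurations with the same unreserved intervals. Suppose $(\gamma,\mathbf s)$ is feasible for one of them, with start times $A$ and end times $S$. It suffices to check that for each $u\notin\gamma$, the value $\fin_{\bar u}(A(u))$ is the same in the other configuration. Then $S$ solves the recursion \eqref{eq:sched} there as well.

This is clear if $\gamma$ does not visit station $\bar u$. Otherwise the vertices of $\gamma$ at this station are consecutive, because a directed path never returns to a station it has left. Their windows cover an interval $[\alpha,\beta]$. There are two cases.
\begin{itemize}
\item If $u$ comes before these vertices, feasibility gives $S(u)\le\alpha$. Every reserved interval at this station has right endpoint larger than $\alpha$, so it plays no role in $\fin_{\bar u}(A(u))$.
\item If $u$ comes after them, then $A(u)\ge\beta$. Every reserved interval at this station has left endpoint smaller than $\beta$, so again it plays no role.
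\end{itemize}
This proves the claim.

\medskip\emph{Step 3: the Mecke formula.}
Fix $\gamma$, and write $w_j=s_j-s_{j-1}$. The times $\mathbf s$ equal $\mathbf s^\gamma$ exactly when, for every $j$, both of the following hold:
\begin{enumerate}
\item[(a)] $\mathcal P_{\bar\gamma_j}$ has an interval with left endpoint $s_{j-1}$ and length at most $w_j$;
\item[(b)] $\mathcal P_{\bar\gamma_j}$ has no interval contained in $(s_{j-1},s_j]$.
\end{enumerate}
Almost surely no two intervals share a left endpoint. So $\Theta(S^{\gamma,\mathbf s^\gamma})\one\{\gamma\text{ is critical}\}$ can be written as a sum over $r$-tuples of distinct intervals, the $j$th taken from $\mathcal P_{\bar\gamma_j}$. The left endpoints of the tuple define $s_0<\dots<s_{r-1}<0$. The summand is $X$ times the indicator that the $j$th length is at most $w_j$ and that (b) holds, for all $j$.

By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the expectation of this sum is obtained by integrating the tuple against the intensity measure and adding it to the Poisson processes. The added intervals are reserved, so by Step 2 they do not change $X$. None of them violates (b), because they have positive length and the windows overlap only at endpoints. Integrating over their lengths gives the factor
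\[
\prod_j\pi([0,w_j])=\prod_jh(w_j).
\]

It remains to take the expectation over the original Poisson processes. The events (b), for different $j$, concern disjoint sets of reserved intervals. They are therefore independent of each other and of $X$. By \eqref{eq:mean}, they have probabilities $e^{-R(w_j)}$. Altogether,
\[
\E\big[\Theta(S^{\gamma,\mathbf s^\gamma})\,\one\{\gamma\text{ is critical}\}\big]
=\int_{s_0<\dots<s_{r-1}<0}\ \prod_{j=1}^rh(w_j)e^{-R(w_j)}\ \E[X]\ ds_0\cdots ds_{r-1}.
\]
Since $he^{-R}=f$, summing over $\gamma$ gives $M(\Theta)$. \qed

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:walk}}

\begin{proof}[Proof of Theorem~\ref{thm:main} in Setting B]
By symmetry, take $i=1$. We apply Section~\ref{sec:bdry} to the reflected weights $(\omega_{-u})_u$. Let
\[
\Lambda=\big([-N,N]^{d-1}\times[-n,N]\big)\cap\Z^d,\qquad
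b(u)=\begin{cases}\rho\cdot u&u_d=-n,\\-\infty&u_d>-n.\end{cases}
\]
Then \eqref{eq:b} holds with the constant $\rho_1$. For $y\in V$ and large $N$, the value $L(-y)$ is the supremum \eqref{eq:H} for $H_n(y)$, restricted to $z_1,\dots,z_{d-1}\le N$. It increases to $H_n(y)$ as $N\to\infty$. The limit is integrable, so the convergence also holds in $L^1$.

Take $v^+=-x$ and $v^-=-x-e_1$, and let the test function depend on the coordinates $-y_1,\dots,-y_k$. In these coordinates, as $N\to\infty$,
\[
L-L(v^+)\to\mathbf B,\qquad L-L(v^-)\to\mathbf B+I,\qquad L(v^+)-L(v^-)\to I .
\]
Choose $C\ge\|\Phi\|_\infty$. Apply \eqref{eq:fin1} to $C+\Phi$ and \eqref{eq:fin2} to $C-\Phi$, substitute $t=L(v^+)-s$, and let $N\to\infty$. We obtain
\begin{align*}
\rho_1C+\rho_1\E\,\Phi(\mathbf B)&\le C\,\E I+\E\int_0^I\Phi(\mathbf B+s)\,ds,\\
\rho_1C-\rho_1\E\,\Phi(\mathbf B+I)&\le C\,\E I-\E\int_0^I\Phi(\mathbf B+s)\,ds .
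\end{align*}
Since $\E I=\rho_1$, these are the two inequalities in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in Setting A]
By exchanging the coordinates, we may take $i=1$. The function $s\mapsto g(s,1)$ is concave. By (F1), it has infinite slope at $0$, and $g(s,1)=ms+2\sigma\sqrt s+o(\sqrt s)$ as $s\to\infty$. It follows that $\rho_1>m$, and that
\[
s\mapsto g(s,1)-\rho_1s
\]
attains its maximum on a compact subinterval of $(0,\infty)$ and tends to $-\infty$ linearly. By (F2), its maximizers are exactly the $s$ with $(s,1)\in\mathcal C_\zeta$.

Define $H_n$ by \eqref{eq:H} with this $\rho_1$. By the shape theorem in (F1), almost surely for each $y$ the supremum $H_n(y)$ is attained at some point $z_n(y)$, and the directions of $z_n(y)$ accumulate only in $\mathcal C_\zeta$. For fixed $y,y'$ and large $n$,
\[
G_{y,z_n(y')}-G_{y',z_n(y')}\ \le\ H_n(y)-H_n(y')\ \le\ G_{y,z_n(y)}-G_{y',z_n(y)} .
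\]
By (F3), $H_n(y)-H_n(y')\to B_{y,y'}$ almost surely.

The increments $H_n(x)-H_n(x+e_1)$ are non-negative and have the same mean $\rho_1$ as their limit $I$. By Scheff\'e's lemma, they converge in $L^1$. So all three terms of \eqref{eq:main} for Setting B converge to the corresponding terms for Setting A.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Fix $1\le k\le\ell$ and write $\mu=\mu_k$. For $\mathbf z=(z_0,\dots,z_{k-1})$ and $t\in\R$, define
\[
U(\mathbf z;t)=\E\,\Psi\big(\mathbf z,\ t,\ t+\wh Z_{k+1}-\wh Z_k,\ \dots,\ t+\wh Z_\ell-\wh Z_k\big),\qquad
\overline U(\mathbf z;t)=\E\,U(\mathbf z;t+\mu E_k).
\]
With $\mathbf Z=(Z_0,\dots,Z_{k-1})$, we have
\[
a_k=\E\,U(\mathbf Z;Z_k),\qquad a_{k-1}=\E\,\overline U(\mathbf Z;Z_{k-1}).
\]
These expectations are finite because $\Psi$ is Lipschitz.

Differentiating the exponential average gives, for either sign of $\mu$,
\begin{equation}\label{eq:ode}
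\mu\,\partial_t\overline U=\overline U-U .
\end{equation}
In particular $\partial_t\overline U$ is continuous. It is bounded because $\Psi$ is Lipschitz, and it is non-increasing in each $z_j$ because $\Psi$ is submodular. By shift invariance,
\[
\partial_t\overline U(\mathbf z;t)=\Phi(t-z_0,\dots,t-z_{k-1})
\]
for a bounded, continuous, coordinate-wise non-decreasing $\Phi$.

We apply Theorem~\ref{thm:main} with the vertices $x_0,\dots,x_{k-1}$ in the role of $y_1,\dots,y_k$. There are two cases.

If $x_k=x_{k-1}+e_i$, take $x=x_{k-1}$. Then $I=Z_k-Z_{k-1}$ and $\mu=\rho_i$. The second inequality in \eqref{eq:main} gives
\[
\E\big[\overline U(\mathbf Z;Z_k)-\overline U(\mathbf Z;Z_{k-1})\big]=\E\int_0^I\Phi(\mathbf B+s)\,ds\le\rho_i\,\E\,\Phi(\mathbf B+I)=\mu\,\E\,\partial_t\overline U(\mathbf Z;Z_k).
\]

If $x_k=x_{k-1}-e_i$, take $x=x_k$. Then $I=Z_{k-1}-Z_k$ and $\mu=-\rho_i$. The first inequality in \eqref{eq:main} gives
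\[
\E\big[\overline U(\mathbf Z;Z_k)-\overline U(\mathbf Z;Z_{k-1})\big]=-\E\int_0^I\Phi(\mathbf B+s)\,ds\le-\rho_i\,\E\,\Phi(\mathbf B)=\mu\,\E\,\partial_t\overline U(\mathbf Z;Z_k).
\]

In both cases, \eqref{eq:ode} turns the right-hand side into $\E\,\overline U(\mathbf Z;Z_k)-a_k$. The left-hand side is $\E\,\overline U(\mathbf Z;Z_k)-a_{k-1}$. Hence $a_k\le a_{k-1}$. Finally, \eqref{eq:walk} is the inequality $a_\ell\le a_0$.
\end{proof}

\subsection{Proofs of the corollaries}

We first check that the functions in \eqref{eq:examples} are submodular. A convex function of a difference $a-z_0$ is submodular in $(a,z_0)$, which handles the first example. The second can be written as
\[
\widetilde\varphi\Big(\max_{k\ge1}(z_k-c_k)-z_0\Big),\qquad \widetilde\varphi(s)=\varphi(\max\{s,-c_0\}),
\]
with $\widetilde\varphi$ convex and non-decreasing. It is submodular in $(z_j,z_0)$ for the same reason. For distinct $j,k\ge1$, it is the maximum of a non-decreasing function of $z_j$ and a non-decreasing function of $z_k$, so it is submodular in $(z_j,z_k)$.

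\begin{proof}[Proof of Corollary~\ref{cor:mgf}]
A convex function is an increasing limit of convex Lipschitz functions. So the first example in \eqref{eq:examples} and monotone convergence give $\E\varphi(Z_\ell)\le\E\varphi(\wh Z_\ell)$. Taking $\varphi(z)=e^{\alpha z}$ gives the product bound.

Applied to the path $x_0,\dots,x_k$, the inequality $a_k\le a_{k-1}$ gives in the same way
\[
\E\varphi(Z_k)\le\E\varphi(Z_{k-1}+\mu_kE_k).
\]
The choice $\varphi(z)=(z-\E Z_k)^2$ gives the variance bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
Let $0\le\alpha\le1/(2\bar\rho)$, and fix a sign $\pm$. Apply \eqref{eq:walk} to the second example in \eqref{eq:examples}, or to its reflection, with $\varphi$ increasing to $e^{\alpha z}$. Then apply Doob's $L^2$ inequality to the submartingale $\exp(\pm\alpha(\wh Z_k-\E\wh Z_k)/2)$. This gives
\[
\E\max_ke^{\pm\alpha(Z_k-\E Z_k)}\le\E\max_ke^{\pm\alpha(\wh Z_k-\E\wh Z_k)}\le4\prod_{k=1}^\ell\E\,e^{\pm\alpha\mu_k(E_k-1)}\le4e^{\ell\alpha^2\bar\rho^2}.
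\]
The last step uses $-\log(1-u)-u\le u^2$ for $|u|\le1/2$. By Markov's inequality, the probability in the corollary is at most $8\exp(\ell\alpha^2\bar\rho^2-\alpha t)$. Take $\alpha=t/(2\ell\bar\rho^2)$ if $t\le\ell\bar\rho$, and $\alpha=1/(2\bar\rho)$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kpz}]
Put
\[
Y_0=H_n(0),\quad Y_0^\Gamma=H_n^\Gamma(0),\qquad Y_1=H_n(we_1)+\rho_1w,\quad Y_1^\Gamma=H_n^{\Gamma+we_1}(we_1)+\rho_1w .
\]
The pairs $(Y_0,Y_0^\Gamma)$ and $(Y_1,Y_1^\Gamma)$ have the same law. The variables $Y_0^\Gamma$ and $Y_1^\Gamma$ use disjoint sets of weights, so they are independent.

Thus the law of $(Y_0^\Gamma,Y_1^\Gamma)$ is within total variation distance $2p$ of the law of $(Y_0,Y_1)$, and also within $2p$ of the law of $(H_n(0),H')$. Therefore
\[
\P(|H_n(0)-H'|\ge t)\le4p+\P(|Y_0-Y_1|\ge t).
\]
Since $Y_0-Y_1=B_{0,we_1}-\rho_1w$, Corollary~\ref{cor:conc} completes the proof.
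\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
Work in Setting B with $d=2$, $\rho_1>m$ and $n\ge1$. Decomposing a path according to where it leaves the bottom row gives
\[
H_n(0)-H_n(e_2)=\sup_{k\ge0}\Big\{\sum_{j=0}^k\omega_{je_1}-B_{e_2,\,e_2+ke_1}\Big\}.
\]
The weights on the bottom row are independent of the values of $B$ in this formula. Condition on those weights. The maximum over $k\le\ell$ is then the reflection of a function of the second type in \eqref{eq:examples}. By \eqref{eq:walk} and monotone convergence,
\[
\E\big[H_n(0)-H_n(e_2)\big]\le m+\E\sup_{k\ge0}\sum_{j=1}^k(\omega_{je_1}-\rho_1E_j)=m+\frac{m^2+\sigma^2}{2(\rho_1-m)} .
\]
The equality is the Pollaczek--Khinchine formula for the mean waiting time in an $M/G/1$ queue \cite[Chapter VIII]{As}.

Now $H_n(e_2)$ has the law of $H_{n-1}(0)$, so the same constant bounds $\limsup_n\E H_n(0)/n$. Also $H_n(0)\ge G_{0,(\lfloor sn\rfloor,n)}-\rho_1\lfloor sn\rfloor$ for $s>0$. By (F1) and Fatou's lemma,
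\[
g(s,1)\le\rho_1s+m+\frac{m^2+\sigma^2}{2(\rho_1-m)} .
\]
Minimizing over $\rho_1>m$ gives $g(s,1)\le m(s+1)+\sqrt{2(m^2+\sigma^2)s}$. The claim follows by homogeneity and continuity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nbue}}

Take $\zeta=(a,1)$, $i=1$, $k=1$ and $y_1=x=0$. The second inequality in \eqref{eq:main} reads
\[
\E\int_0^I\Phi(s)\,ds\le\rho_1\,\E\,\Phi(I),\qquad I=B_{0,e_1}.
\]
We have $I\ge\omega_0$, because $G_{0,z}\ge\omega_0+G_{e_1,z}$. By (F1) and concavity, $\E I=\partial_1g(a,1)\to m$ as $a\to\infty$. So $I\to\omega_0$ in $L^1$, and in the limit
\[
\int_0^\infty\Phi(s)\,\P(\omega_0>s)\,ds\le m\,\E\,\Phi(\omega_0)
\]
for every bounded, continuous, non-decreasing $\Phi$. Letting $\Phi$ increase to the indicator of $(t,\infty)$ proves the proposition. \qed

\begin{thebibliography}{99}\small

\bibitem{AK} I.~Alevy and A.~Krishnan. Negative correlation of adjacent Busemann increments. arXiv:2102.06337.

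\bibitem{AB} S.~Armstrong and A.~Bou-Rabee. Fluctuation bounds for rotationally invariant first-passage percolation. arXiv:2610.42124.

\bibitem{As} S.~Asmussen. \emph{Applied Probability and Queues}, 2nd ed. Springer, 2003.

\bibitem{BCS} M.~Bal\'azs, E.~Cator and T.~Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. \emph{Electron. J. Probab.} 11 (2006).

\bibitem{BHJ} A.~D. Barbour, L.~Holst and S.~Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{BP} R.~E. Barlow and F.~Proschan. \emph{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston, 1975.

\bibitem{BSS} R.~Basu, V.~Sidoravicius and A.~Sly. Rotationally invariant first passage percolation: breaking the $n/\log n$ variance barrier. arXiv:2604.01214.

\bibitem{BS} E.~Bates and X.~Shen. Negative association of Busemann functions in exponential last-passage percolation. arXiv:2608.07236.

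\bibitem{CG} E.~Cator and P.~Groeneboom. Second class particles and cube root asymptotics for Hammersley's process. \emph{Ann. Probab.} 34 (2006).

\bibitem{GRS} N.~Georgiou, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Stationary cocycles and Busemann functions for the corner growth model. \emph{Probab. Theory Related Fields} 169 (2017).

\bibitem{Gr} B.~T. Graham. Sublinear variance for directed last-passage percolation. arXiv:0909.1352.

\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Differentiability of the shape function in the planar corner growth model. arXiv:2611.33433.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{MP} J.~Mairesse and B.~Prabhakar. The existence of fixed points for the $\cdot/GI/1$ queue. \emph{Ann. Probab.} 31 (2003).

\bibitem{Ma} J.~B. Martin. Limiting shape for directed percolation models. \emph{Ann. Probab.} 32 (2004).

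\bibitem{MS} A.~M\"uller and D.~Stoyan. \emph{Comparison Methods for Stochastic Models and Risks}. Wiley, 2002.

\bibitem{OA} OpenAI. Strict convexity and differentiability of the planar exponential first-passage limit shape. Preprint, 2026, github.com/openai/math.

\bibitem{RSZZ} F.~Rassoul-Agha, X.~Shen, R.~Zhang and G.~Zheng. Coalescence and fluctuations of O'Connell--Yor polymers via the free-energy correlation profile. arXiv:2609.02064.

\bibitem{Wh} W.~Whitt. Comparing counting processes and queues. \emph{Adv. in Appl. Probab.} 13 (1981).

\end{thebibliography}

\end{document}
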